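\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Local and global solvability of left-invariant differential operators on nilpotent Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A locally solvable left-invariant differential operator on a simply connected nilpotent Lie group $G$ is known to be globally solvable if it is bi-invariant or homogeneous under dilations. We show that this implication fails for general left-invariant operators on every non-abelian $G$. It fails even for Laplace--Beltrami operators: we construct a left-invariant pseudo-Riemannian metric on a 3-step nilpotent group whose Laplace--Beltrami operator has no fundamental solution in $\mathcal D'(G)$. On 2-step nilpotent groups, in contrast, all such operators are globally solvable. Finally we determine the pairs $(m,s)$ for which local solvability implies global solvability for all formally self-adjoint left-invariant operators of order at most $m$ on all groups of step at most $s$. This happens precisely when $m=1$, or $s=1$, or $(m,s)=(2,2)$.
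\\
{\bf keywords:} left-invariant operator, global solvability, fundamental solution, pseudo-Riemannian Laplacian, closed null geodesic
\\
{\bf MSC 2020:} primary: 35A01, secondary: 22E25, 35R03, 53C50
\end{abstract}

\section{Introduction}

By the theorem of Malgrange and Ehrenpreis, every non-zero differential operator with constant coefficients maps $C^\infty(\RR^n)$ onto itself. Much work has gone into the corresponding problem for a left-invariant operator $L$ on a connected, simply connected nilpotent Lie group $G$ (cf.\ \cite{Ba,CeR,CR,M91,MR1,Rais,Wi}). H.~Lewy's operator on the Heisenberg group shows that the equation $Lu=f$ may be unsolvable even locally. This paper deals with the question whether local obstructions are the only ones:
\begin{equation}\label{question}
\text{\it Does local solvability of $L$ imply that }\ L\,C^\infty(G)=C^\infty(G)\,?
\end{equation}
To our knowledge the question goes back to L.~Corwin and L.~P.~Rothschild \cite{CR}. On a compact group the answer is negative for a trivial reason, since the transpose $L^t$ may annihilate a test function. On $G$ no non-zero left-invariant operator does so.

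Two positive results are classical. Non-zero bi-invariant operators have tempered fundamental solutions by M.~Ra\"{\i}s \cite{Rais} and are globally solvable by D.~Wigner \cite{Wi}. For operators which are homogeneous under a family of dilations, local solvability, global solvability and the existence of a fundamental solution are equivalent, see F.~Battesti \cite{Ba} and D.~M\"uller \cite{M91}. The closest negative result is also due to M\"uller \cite{M94}, who found a homogeneous operator with no \emph{tempered} fundamental solution which nevertheless is globally solvable. Local solvability of various non-homogeneous operators is studied in \cite{MR2,MZ,Win}, but we know of no earlier answer to (\ref{question}).

We treat three problems:
\begin{itemize}
\item[(a)] Find all groups $G$ on which (\ref{question}) has a positive answer for every $L$.
\item[(b)] Answer (\ref{question}) for the Laplace--Beltrami operators of left-invariant pseudo-Riemannian metrics, which are always locally solvable.
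\item[(c)] Find the orders and the steps in which formally self-adjoint counterexamples occur.
\end{itemize}

Only the abelian groups have the property in (a), see Theorem \ref{thm:all_groups}. In fact, any other $G$ carries left-invariant vector fields $X,Y$ whose commutator $T=[X,Y]$ is central and non-zero, and
\begin{equation}\label{L1}
L_1=2YT^3-X(T^2-Y^2)^2
\end{equation}
is a counterexample.

Problem (b) is more delicate. Global solvability is known for the Laplacians of non-compact semisimple groups and symmetric spaces considered in \cite{RW,Ch}. By the work of J.~J.~Duistermaat and L.~H\"ormander \cite{DH}, a counterexample needs a null geodesic which stays in a compact set. Closed geodesics on simply connected nilpotent groups are hard to come by, and a Riemannian example was given only recently by G.~Wheeler \cite{Wh}. Moreover, our argument needs approximate solutions along the geodesic for whole intervals of frequencies, whereas the usual quasimodes on a stable closed orbit \cite{Ral} obey a quantization condition. In Theorem \ref{thm:Laplace} we obtain a metric of signature $(8,8)$ on a 3-step group whose Laplacian is unsolvable in every neighborhood of a closed null geodesic. Theorem \ref{thm:two_step} shows that the step cannot be lowered. Problem (c) is solved in Corollary \ref{cor:classification}.

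All counterexamples come from one principle. A non-trivial Schwartz function in the kernel of $L^t$ rules out local solvability of a homogeneous operator $L$, because dilations concentrate it at a point \cite{CR,M91}. In \cite{BFM} this criterion is applied to ultra-hyperbolic operators by producing, on the Fourier transform side, a non-negative null function which is invariant under a flow. We use null functions of this kind, exact or approximate, together with automorphisms that contract only an abelian normal subgroup. The solutions then concentrate on a compact set of positive diameter, and local solvability can survive. For (b) we take this subgroup to be maximally isotropic, so that the Laplacian reduces to an operator of first order. Such a reduction was described by A.~A.~Magazev and I.~V.~Shirokov \cite{MS}.

\medskip
We close with an outline of the sections.

Section \ref{sec:estimates} relates the different notions of solvability to a priori estimates.

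In Section \ref{sec:semidirect} we introduce a class of semidirect products and prove a criterion for unsolvability near a compact set.

Section \ref{sec:Heisenberg} applies the criterion to two operators on Heisenberg groups and settles (a).

The pseudo-Riemannian counterexample is constructed in Section \ref{sec:Laplace}.

Section \ref{sec:positive} contains the positive results and the solution of (c).

In the appendix we prove the known fact that semi-global solvability implies global solvability.

\section{Solvability and a priori estimates}\label{sec:estimates}

Throughout, $G$ is a connected, simply connected nilpotent Lie group with unit $e$, and its Lie algebra $\mathfrak g$ consists of the left-invariant vector fields. Transposes and adjoints are taken with respect to Haar measure, so that $X^t=-X$ for $X\in\mathfrak g$. We write $\|\cdot\|$ and $(\cdot\,,\cdot)$ for the norm and the inner product of $L^2$, and $\|\cdot\|_k$ for the $C^k$-norm in some fixed global coordinates.

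\begin{definition}
A left-invariant differential operator $L$ is \emph{locally solvable} if
\begin{equation}\label{def_solv}
C_0^\infty(U)\subset L\,C^\infty(U)
\end{equation}
for some open neighborhood $U$ of $e$. It is \emph{semi-globally solvable} if (\ref{def_solv}) holds for every bounded open set $U$, and \emph{globally solvable} if $LC^\infty(G)=C^\infty(G)$. We call $L$ \emph{unsolvable in} an open set $\Omega$ if some $f\in C_0^\infty(\Omega)$ does not belong to $L\mathcal D'(\Omega)$.
\end{definition}

If $LE=\delta_e$ on $G$, then $L(f*E)=f$ for all $f\in C_0^\infty(G)$. Thus an operator which is unsolvable in some open set is not globally solvable and has no fundamental solution in $\mathcal D'(G)$. Unsolvability will be detected by the following consequence of the Banach--Steinhaus theorem, see \cite[Lemma 6.1.2]{H63}.

\begin{lemma}[L.~H\"ormander]\label{lem:necessary}
Assume that $C_0^\infty(\Omega)\subset L\mathcal D'(\Omega)$ and let $K_0\subset\Omega$ be compact. Then there are $C$ and $k$ such that all smooth $f,\varphi$ supported in $K_0$ satisfy
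\begin{equation}\label{necessary}
\Big|\int_G f\varphi\Big|\le C\,\|f\|_k\,\|L^t\varphi\|_k .
\end{equation}
\end{lemma}

Let $T_1,\dots,T_\nu$ be a basis of the center of $\mathfrak g$ and put $D=(-iT_1,\dots,-iT_\nu)$. If $d\neq0$ is a polynomial, then $d(D)$ has constant coefficients in exponential coordinates. By \cite[Chapter II]{H55}, for each bounded open set $\Omega$ we therefore have
\begin{equation}\label{const_coeff}
\|\varphi\|\le C\,\|d(D)\varphi\|,\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}

\begin{lemma}\label{lem:sufficient}
Let $\Omega$ be a bounded open neighborhood of $e$. Assume that for some polynomial $d\ne0$ and some $C,k$
\begin{equation}\label{sufficient}
\|d(D)\varphi\|\le C\,\|L^t\varphi\|_k,\qquad\varphi\in C_0^\infty(\Omega).
\end{equation}
Then $L$ has a fundamental solution in $\Omega$ and is locally solvable. If such an estimate holds for every $\Omega$, then $L$ is semi-globally solvable.
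\end{lemma}

\begin{proof}
By (\ref{const_coeff}) we may take $d=1$. Right-invariant derivatives commute with $L^t$. Applying (\ref{sufficient}) to these derivatives of $\varphi$ and using Sobolev's inequality, we find $|\varphi(e)|\le C\|L^t\varphi\|_{k'}$ for some $k'$. The Hahn--Banach theorem gives $E\in\mathcal E'(G)$ with $LE=\delta_e$ in $\Omega$. If $U^{-1}U\subset\Omega$ and $f\in C_0^\infty(U)$, then $f*E$ is smooth and $L(f*E)=f$ in $U$.
\end{proof}

The next fact is known, cf.\ \cite{Ba}. A proof is included in the appendix.

\begin{proposition}\label{prop:global}
A semi-globally solvable left-invariant operator on $G$ is globally solvable.
\end{proposition}

\section{A class of semidirect products}\label{sec:semidirect}

Let $V$ be $\RR^n$ with a polynomial nilpotent group law. Let $W$ be a vector space of real affine functions on $\RR^n$ which is invariant under the right translations $(R_vw)(z)=w(zv)$. We consider $G=W\times V$ with the product
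\[
(w,v)(w',v')=(w+R_vw',\,vv').
\]
Since $V$ acts unipotently on polynomials, $G$ is nilpotent and has Haar measure $\dd w\dd v$. Its Lie algebra is spanned by the left-invariant vector fields $A$ of $V$, acting in the variable $v$, and by the fields
\[
B(\ell)f(w,v)=\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}f(w+tR_v\ell,v),\qquad\ell\in W.
\]
They satisfy $[A,B(\ell)]=B(A\ell)$ and $[B(\ell),B(\ell')]=0$.

Given a left-invariant operator $M$ on $G$ and $\lambda\in\RR$, let $M_\lambda$ be the operator on $V$ which results from replacing each $B(\ell)$ with the multiplication by $i\lambda\ell$. For $z\in V$ and $a\in C^\infty(V)$ one has
\begin{equation}\label{intertwine}
M\big[e^{i\lambda w(z)}a(zv)\big]=e^{i\lambda w(z)}(M_\lambda a)(zv),
\end{equation}
where $M$ acts in $(w,v)$. Indeed, this is immediate for $M=A$ and $M=B(\ell)$.

\begin{example}[The Heisenberg group $\HH_n$]\label{ex:Heisenberg}
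Let $V=\RR^n$ be abelian with coordinates $x$, and let $W$ consist of all functions $w(z)=t+y\cdot z$. Then $G=\HH_n$, and $\mathfrak g$ has the basis
\[
X_j=\partial_{x_j},\qquad Y_j=B(x_j)=\partial_{y_j}+x_j\partial_t,\qquad T=B(1)=\partial_t .
\]
To pass from $M$ to $M_\lambda$ one replaces $Y_j$ by $i\lambda x_j$ and $T$ by $i\lambda$.
\end{example}

We are interested in operators $L$ with
\begin{equation}\label{partial_hom}
(L^t)_\lambda=(i\lambda)^jP
\end{equation}
for an integer $j\ge0$ and an operator $P$ on $V$ which does not depend on $\lambda$.

\begin{proposition}\label{prop:criterion}
Assume (\ref{partial_hom}), let $K\subset V$ be compact and let $\mu\ge0$. Suppose that for each $N$ there are non-negative functions $a_\eps\in C_0^\infty(V)$, defined for small $\eps>0$ and supported in $K$, such that for all $k$
\begin{equation}\label{amplitudes}
\int_Va_\eps\ge c\,\eps^\mu,\qquad\|a_\eps\|_k=O(\eps^{-k}),\qquad\|Pa_\eps\|_k=O(\eps^{N-k}).
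\end{equation}
Here $c>0$ and the implied constants may depend on $N$. Then every open set $\Omega\supset\{0\}\times K$ contains a compact set $K_0$ on which (\ref{necessary}) fails for all $C$ and $k$. In particular, $L$ is unsolvable in $\Omega$.
\end{proposition}

\begin{proof}
Choose a compact neighborhood $K_1$ of $K$, a function $\theta_0\in C_0^\infty(V)$ equal to $1$ on $K_1$, and a closed ball $Q\subset W$ around $0$, such that $K_0:=Q\times\supp\theta_0\subset\Omega$. Let $\theta\ge0$ be smooth, supported in $Q$ and equal to $1$ near $0$. Finally, fix a non-zero function $0\le\chi\in C_0^\infty(V\times(1,2))$ such that $z^{-1}K\subset K_1$ for all $(z,\lambda)\in\supp\chi$.

Suppose that (\ref{necessary}) holds on $K_0$ with some $C$ and $k$. Take $N>3\dim W+\mu+2j+5k$ and put
\[
\psi_\eps(w,v)=\iint e^{i\lambda w(z)/\eps^2}\,a_\eps(zv)\,\chi(z,\lambda)\dd z\dd\lambda .
\]
This function vanishes for $v\notin K_1$. A derivative in $w$ costs a factor $\eps^{-2}$ and a derivative in $v$ costs a factor $\eps^{-1}$. By (\ref{intertwine})--(\ref{amplitudes}), the derivatives of order at most $k$ on $K_0$ are thus $O(\eps^{-2k})$ for $\psi_\eps$ and $O(\eps^{N-2j-2k})$ for $L^t\psi_\eps$.

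A non-zero affine function cannot vanish together with its differential. Hence for $w\ne0$ the phase $(z,\lambda)\mapsto\lambda w(z)$ has no critical point on $\supp\chi$. Each integration by parts in $(z,\lambda)$ gains $\eps^2$ from the phase and loses at most $\eps^{-1}$ from the amplitude. It follows that $\psi_\eps$ and all its derivatives decay faster than any power of $\eps$, uniformly for $w$ in compact subsets of $W\setminus\{0\}$. This applies to the commutator term $[L^t,\theta]\psi_\eps$, and so $\varphi_\eps:=\theta(w)\psi_\eps$ satisfies
\[
\|L^t\varphi_\eps\|_k=O(\eps^{N-2j-2k}).
\]
Let $f_\eps(w,v)=\theta(w/\eps^3)\theta_0(v)$. Then $\|f_\eps\|_k=O(\eps^{-3k})$, and for small $\eps$
\[
\int_Gf_\eps\varphi_\eps=\eps^{3\dim W}\Big(\int_Va_\eps\Big)\iiint\theta(w)\,e^{i\eps\lambda w(z)}\chi(z,\lambda)\dd z\dd\lambda\dd w .
\]
The triple integral has a positive limit as $\eps\to0$. Now (\ref{necessary}) gives $\eps^{3\dim W+\mu}=O(\eps^{N-2j-5k})$, contrary to the choice of $N$.
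\end{proof}

\begin{remark}\label{rem:exact}
If $Pa=0$ for some non-zero $0\le a\in C_0^\infty(V)$, then the proposition applies with $a_\eps=a$, $K=\supp a$ and $\mu=0$.
\end{remark}

\section{Two operators on Heisenberg groups}\label{sec:Heisenberg}

On $\HH_n$ the operator $P$ also gives access to local solvability.

\begin{lemma}\label{lem:local}
Let $L$ be an operator on $\HH_n$ with (\ref{partial_hom}). Assume that there are $\rho,C>0$ such that
\begin{equation}\label{small_balls}
\|u\|\le C\|Pu\|
\end{equation}
whenever $u\in C_0^\infty(\RR^n)$ is supported in a ball of radius $\rho$ with arbitrary center. Then
\begin{equation}\label{T_estimate}
\|T^j\varphi\|\le C\|L^t\varphi\|\qquad\text{for all }\varphi\in C_0^\infty(\{|x|<\rho\}),
\end{equation}
and $L$ is locally solvable.
\end{lemma}

\begin{proof}
The Fourier transform in $(y,t)$, with dual variables $(\eta,\lambda)$, turns $T$ into $i\lambda$ and $Y_l$ into $i\lambda(x_l+\eta_l/\lambda)$ for $\lambda\neq0$. So $L^t$ becomes $(i\lambda)^j$ times a translate of $P$. We apply (\ref{small_balls}) for each $(\eta,\lambda)$ and obtain (\ref{T_estimate}) from Plancherel's theorem. The last claim follows from Lemma \ref{lem:sufficient}.
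\end{proof}

Consider first the operator $L_1$ in (\ref{L1}) on $\HH_1$. Its transpose is $(T^2-Y^2)^2X+2YT^3$, so that (\ref{partial_hom}) holds with $j=4$ and
\[
P=(1-x^2)^2\frac{\mathrm d}{\mathrm dx}+2x .
\]
This operator annihilates the test function
\[
a(x)=\begin{cases}\exp\big(-1/(1-x^2)\big),&|x|<1,\\0,&|x|\ge1,\end{cases}
\]
and Remark \ref{rem:exact} applies with $K=[-1,1]$.

On the other hand, let $0<\rho<1$. For $\kappa>0$ and $u\in C_0^\infty(\RR)$ an integration by parts gives
\[
\operatorname{Re}\int(Pu)\,\bar u\,e^{-2\kappa x}\dd x=\int\Big[2x(2-x^2)+\kappa(1-x^2)^2\Big]|u|^2e^{-2\kappa x}\dd x .
\]
We have $2x(2-x^2)\ge1$ in a neighborhood of $x=1$. On the rest of $[-\rho,\infty)$ we have $(1-x^2)^2\ge c(1+x^4)$ with $c>0$. Hence we can fix $\kappa$ such that the bracket is at least $1$ on $[-\rho,\infty)$. On an interval of length $2\rho$ the weight varies by a factor of at most $e^{4\kappa\rho}$. The Cauchy--Schwarz inequality now proves (\ref{small_balls}) for all intervals with non-negative center. The reflection $x\mapsto-x$ changes $P$ into $-P$ and takes care of the other intervals. Together with Lemmas \ref{lem:local} and \ref{lem:sufficient} this proves:

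\begin{proposition}\label{prop:H1}
The operator $L_1$ on $\HH_1$ is locally solvable. It has a fundamental solution in each bounded neighborhood of $e$ contained in a slab $\{|x|<\rho\}$ with $\rho<1$. It is unsolvable in each neighborhood of the segment $\{|x|\le1,\ y=t=0\}$.
\end{proposition}

To pass to other groups we recall a standard consequence of the existence of Malcev bases. If $\mathfrak h\subset\mathfrak g$ is a subalgebra of codimension $l$ and $H=\exp\mathfrak h$, then there is a diffeomorphism
\begin{equation}\label{Malcev}
\RR^l\times H\to G,\qquad(\sigma,h)\mapsto\gamma(\sigma)h,\qquad\gamma(0)=e,
\end{equation}
under which Haar measure becomes $\dd\sigma\dd h$. In these coordinates the elements of $\mathfrak h$ act in the variable $h$ alone.

\begin{theorem}\label{thm:all_groups}
Every locally solvable left-invariant differential operator on $G$ is globally solvable if and only if $G$ is abelian. On each non-abelian $G$ there is a locally solvable left-invariant operator of order five with real coefficients which is unsolvable in a bounded open set.
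\end{theorem}

\begin{proof}
The abelian case is the theorem of Malgrange and Ehrenpreis. Otherwise choose a non-central $Y$ in the second term of the ascending central series, and $X$ with $T=[X,Y]\ne0$. Then $T$ is central and $X,Y,T$ generate a subgroup $H\cong\HH_1$. We regard $L_1$ as an operator on $G$ and use (\ref{Malcev}). Integration of the square of (\ref{T_estimate}) over $\sigma$ gives the same estimate on $G$ near $e$. By Lemma \ref{lem:sufficient}, $L_1$ is locally solvable.

By Proposition \ref{prop:criterion}, the inequality (\ref{necessary}) fails on a compact subset of $H$. Multiplying $f$ and $\varphi$ by a fixed non-zero real test function of $\sigma$, we see that it fails on a compact subset of $G$.
\end{proof}

For problem (c) we also need a formally self-adjoint example of order three. On $\HH_3$ put
\[
M=-(TY_2+Y_1Y_3)X_1+(TY_1-Y_2Y_3)X_2+(Y_1^2+Y_2^2-T^2)X_3-TY_3 .
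\]
Then $M_\lambda=(i\lambda)^2P$ with $P=Z-x_3$, where $r^2=x_1^2+x_2^2$ and
\[
Z=-(x_2+x_1x_3)\partial_{x_1}+(x_1-x_2x_3)\partial_{x_2}+(r^2-1)\partial_{x_3}.
\]
Since $\operatorname{div}Z=-2x_3$, the operator $P$ is skew-symmetric. By the Fourier transform used in Lemma \ref{lem:local}, so is $M$. Thus $M^t=-M$, and $L_2:=iM$ is formally self-adjoint.

\begin{proposition}\label{prop:H3}
The operator $L_2$ on $\HH_3$ is locally solvable, and it is unsolvable in a bounded open set.
\end{proposition}

\begin{proof}
It suffices to treat $L=-M$, for which $L^t=M$. If $F$ is real and smooth near $\supp u$, then
\[
\int(ZF)\,|u|^2\dd x=-2\operatorname{Re}\int F\,\bar u\,Pu\dd x .
\]
Let $u$ be supported in the ball of radius $\frac14$ around $x^0$. If $r(x^0)\le\frac12$, we take $F=x_3^0-x_3$ and have $ZF=1-r^2\ge\frac7{16}$ on the ball. Otherwise the ball does not meet the $x_3$-axis. We then let $F$ be the polar angle of $(x_1,x_2)$ measured from $x^0$, for which $ZF=1$. In both cases $|F|\le\pi$, and (\ref{small_balls}) follows. Hence $L$ is locally solvable.

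From $Zr=-x_3r$ we get $P(1/r)=0$ and $ZI=0$, where $I=r^2-1-2\log r+x_3^2$. The function $I$ has minimum $0$, and its sublevel sets are compact subsets of $\{r>0\}$. If $0\le\chi\in C_0^\infty(\RR)$ and $\chi(0)=1$, then Remark \ref{rem:exact} applies to $a=\chi(I)/r$.
\end{proof}

\section{A Laplace--Beltrami operator without fundamental solution}\label{sec:Laplace}

Let $V=\RR^2\times\RR^2\times\RR^4$ with coordinates $(q,p,x)$ and the 2-step nilpotent group law
\[
(q,p,x)(q',p',x')=\big(q+q',\ p+p'-x_1q',\ x+x'+(q_1q_2'-q_2q_1')\,\mathbf e_3\big),
\]
where $\mathbf e_3=(0,0,1,0)$. A basis of left-invariant vector fields is
\begin{gather*}
A_1=\partial_{q_1}-x_1\partial_{p_1}-q_2\partial_{x_3},\qquad A_2=\partial_{q_2}-x_1\partial_{p_2}+q_1\partial_{x_3},\\
A_3=\partial_{p_1},\qquad A_4=\partial_{p_2},\qquad A_{4+k}=\partial_{x_k}\quad(k=1,\dots,4).
\end{gather*}
Their non-zero brackets are $[A_1,A_2]=2A_7$, $[A_1,A_5]=A_3$ and $[A_2,A_5]=A_4$. Let $W$ be the space of affine functions which do not depend on $x_4$. It is invariant under right translations and has the basis
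\[
(\ell_1,\dots,\ell_8)=(p_1,\ p_2,\ -q_1,\ -q_2,\ 6x_2,\ x_3,\ -1-5x_2,\ x_1).
\]
The group $G=W\times V$ of Section \ref{sec:semidirect} has dimension $16$. Its Lie algebra is graded as follows:
\[
\begin{array}{|c|l|}\hline
\text{weight }1&A_1,\ A_2,\ A_5,\ A_6,\ A_8,\ B(p_1),\ B(p_2),\ B(x_3)\\\hline
\text{weight }2&A_3,\ A_4,\ A_7,\ B(q_1),\ B(q_2),\ B(x_1),\ B(x_2)\\\hline
\text{weight }3&B(1)\\\hline
\end{array}
\]
Since $[A_5,[A_1,B(p_1)]]=-B(1)$, the step is exactly three.

Put $B_j=B(\ell_j)$ and define a left-invariant metric of signature $(8,8)$ by
\begin{equation}\label{metric}
\langle A_j,A_k\rangle=\langle B_j,B_k\rangle=0,\qquad\langle A_j,B_k\rangle=\delta_{jk}.
\end{equation}
Its volume is a Haar measure, for which left-invariant vector fields are divergence free. Therefore the Laplace--Beltrami operator is
\begin{equation}\label{Laplace}
\Delta=\sum_{j=1}^8(A_jB_j+B_jA_j)=\Delta^t .
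\end{equation}
The derivatives $A_j\ell_j$ add up to $-2x_1$. Thus (\ref{partial_hom}) holds in the form
\[
\Delta_\lambda=i\lambda P,\qquad P=2(Z-x_1),\qquad Z=\sum_{j=1}^8\ell_jA_j .
\]
With $J=q_1p_2-q_2p_1$, the integral curves of $Z$ are the solutions of
\begin{equation}\label{flow}
\begin{gathered}
\dot q=p,\qquad\dot p=-q-x_1p,\\
\dot x_1=6x_2,\qquad\dot x_2=x_3,\qquad\dot x_3=J-1-5x_2,\qquad\dot x_4=x_1 .
\end{gathered}
\end{equation}
This is a planar oscillator whose friction $x_1$ is driven by its angular momentum $J$, in the manner of the Nos\'e--Hoover thermostat \cite{Hoo}. It has the periodic orbit
\[
\Gamma:\qquad q=(\cos t,\sin t),\qquad p=(-\sin t,\cos t),\qquad x=0 .
\]

\begin{remark}
The curve $\{0\}\times\Gamma$ is a closed null geodesic of (\ref{metric}). Indeed, the geodesic Hamiltonian is $\sum_j\xi(A_j)\xi(B_j)$. Consider the covectors $\xi$ whose $V$-component is zero and whose $W$-component is the evaluation at $0\in V$. They satisfy $\xi(A_j)=0$ and $\xi(B_j)=\ell_j(v)$. On them Hamilton's equations read $\dot v=Z(v)$, $\dot w=0$, $\dot\xi=0$.
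\end{remark}

We now construct functions $a_\eps$ as in (\ref{amplitudes}) near $\Gamma$. From (\ref{flow}) we read off $ZJ=-x_1J$. On $\{J>0\}$ this gives the two exact identities
\begin{equation}\label{exact}
P(1/J)=0,\qquad Z(x_4+\log J)=0 .
\end{equation}
The second one confines the variable $x_4$. To confine the others we put $\alpha=|q|^2$ and $\beta=q\cdot p$. Since $\alpha|p|^2=\beta^2+J^2$, the equations (\ref{flow}) induce for $\alpha>0$ the closed system
\begin{equation}\label{reduced}
\begin{gathered}
\dot\alpha=2\beta,\qquad\dot\beta=\frac{\beta^2+J^2}{\alpha}-\alpha-x_1\beta,\qquad\dot J=-x_1J,\\
\dot x_1=6x_2,\qquad\dot x_2=x_3,\qquad\dot x_3=J-1-5x_2 .
\end{gathered}
\end{equation}
Let $Z_0$ be the vector field of (\ref{reduced}) in the coordinates
\[
\zeta=(\alpha-1,\ \beta,\ J-1,\ x_1,\ x_2,\ x_3)\in\RR^6 .
\]
It vanishes at $\zeta=0$, and its linear part $Z_1$ corresponds to
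\[
\dot\zeta_1=2\zeta_2,\quad\dot\zeta_2=2\zeta_3-2\zeta_1,\quad\dot\zeta_3=-\zeta_4,\quad\dot\zeta_4=6\zeta_5,\quad\dot\zeta_5=\zeta_6,\quad\dot\zeta_6=\zeta_3-5\zeta_5 .
\]
This system is block triangular with characteristic polynomial $(\tau^2+4)(\tau^4+5\tau^2+6)$. Its eigenvalues are $\pm i\omega_k$, where
\[
(\omega_1,\omega_2,\omega_3)=(2,\sqrt2,\sqrt3).
\]
These three numbers are linearly independent over $\mathbb Q$.

Let $S$ be the reflection which changes the signs of $\beta$, $x_1$ and $x_3$. We call a function $f$ of $\zeta$ \emph{even} or \emph{odd} if $f\circ S=f$ or $f\circ S=-f$, respectively. Inspection of (\ref{reduced}) shows that $Z_0$, and hence $Z_1$, interchanges even and odd functions. The next lemma is the usual normal form argument for non-resonant reversible systems, cf.\ \cite{Se}.

\begin{lemma}\label{lem:integral}
There is a positive definite quadratic form $I_2$ on $\RR^6$ with the following property. For each $N\ge2$ there is a real even polynomial $I_N$ with
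\[
I_N=I_2+O(|\zeta|^3)\qquad\text{and}\qquad Z_0I_N=O(|\zeta|^{N+1})\qquad\text{as }\zeta\to0 .
\]
\end{lemma}

\begin{proof}
Choose non-zero complex linear forms $h_k$ with $Z_1h_k=i\omega_kh_k$, $k=1,2,3$. Together with their conjugates they are a basis of the linear forms. The form $h_k\circ S$ belongs to the simple eigenvalue $-i\omega_k$, so that $h_k\circ S=c_k\bar h_k$. From $S^2=\mathrm{id}$ we get $|c_k|=1$. Hence each $|h_k|^2$ is even, and $I_2=\sum_k|h_k|^2$ settles the case $N=2$.

The monomials $h^a\bar h^b$, with multi-indices $a,b$, are eigenfunctions of $Z_1$ with eigenvalues $i(a-b)\cdot\omega$. By rational independence, the kernel of $Z_1^2$ on polynomials consists of the polynomials in $|h_1|^2,|h_2|^2,|h_3|^2$. These are even. Consequently $Z_1^2$ is bijective on the real odd homogeneous polynomials of any given degree.

Suppose that $I_N$ has been found. The function $Z_0I_N$ is odd, and so is the term $R$ of degree $N+1$ in its Taylor series. Write $R=Z_1^2R'$ with $R'$ real, odd and homogeneous of degree $N+1$. Then $I_{N+1}=I_N-Z_1R'$ is even and $Z_0I_{N+1}=O(|\zeta|^{N+2})$.
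\end{proof}

We have now collected everything that is needed for the main theorem.

\begin{theorem}\label{thm:Laplace}
The Laplace--Beltrami operator $\Delta$ of the left-invariant metric (\ref{metric}) on the 3-step nilpotent group $G\cong\RR^{16}$ is locally solvable, but it is unsolvable in every open neighborhood of $\{0\}\times\Gamma$. In particular, $\Delta C^\infty(G)\ne C^\infty(G)$, and $\Delta$ has no fundamental solution in $\mathcal D'(G)$.
\end{theorem}

\begin{proof}
The principal symbol of $\Delta$ is real, and its gradient in the fiber variable $\xi$ does not vanish for $\xi\ne0$. For such operators one has $\|\varphi\|\le C\|\Delta\varphi\|$ for all test functions supported in a sufficiently small neighborhood of a given point \cite[Chapter IV]{H55}. So $\Delta$ is locally solvable by Lemma \ref{lem:sufficient}.

Let $\Omega\supset\{0\}\times\Gamma$ be open. We regard $\zeta$ as a map from $V$ to $\RR^6$. For $0<\delta\le\frac12$ the sets
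\[
K=\big\{|\zeta|\le\delta,\ \ |x_4+\log J|\le\delta\big\}\subset V
\]
are compact, and they decrease to $\Gamma$ as $\delta\to0$. Fix $\delta$ with $\{0\}\times K\subset\Omega$, and choose $0\le\chi\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$.

Given $N\ge1$, let $I=I_{N+1}$ be as in Lemma \ref{lem:integral}. Take $0<\delta_N<\delta$ such that $\frac12I_2\le I\le2I_2$ for $|\zeta|\le\delta_N$. Define
\[
a_\eps=\frac1J\,\chi(x_4+\log J)\,\chi\Big(\frac{I(\zeta)}{\eps^2}\Big)\quad\text{if }|\zeta|<\delta_N,\qquad a_\eps=0\quad\text{otherwise.}
\]
For small $\eps$ this is a smooth non-negative function supported in $K\cap\{|\zeta|\le C\eps\}$. It is at least $\frac12$ on a ball of radius $c\eps$ around a point of $\Gamma$, so that $\int a_\eps\ge c'\eps^8$. By (\ref{exact}),
\[
Pa_\eps=\frac2J\,\chi(x_4+\log J)\,\chi'\Big(\frac{I(\zeta)}{\eps^2}\Big)\,\frac{(Z_0I)(\zeta)}{\eps^2}\qquad\text{for }|\zeta|<\delta_N .
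\]
As functions of $\zeta'$ in a fixed ball, $\eps^{-2}I(\eps\zeta')$ and $\eps^{-N-2}(Z_0I)(\eps\zeta')$ stay bounded with all their derivatives as $\eps\to0$. Substituting $\zeta'=\zeta/\eps$ we obtain
\[
\|a_\eps\|_k=O(\eps^{-k}),\qquad\|Pa_\eps\|_k=O(\eps^{N-k}).
\]
Thus (\ref{amplitudes}) holds with $\mu=8$, and Proposition \ref{prop:criterion} shows that $\Delta$ is unsolvable in $\Omega$.
\end{proof}

\section{On the global solvability of operators of order at most two}\label{sec:positive}

In this section we show that neither the order nor the step in Theorem \ref{thm:Laplace} can be reduced. For operators of first order this is essentially contained in \cite{CeR}.

\begin{lemma}\label{lem:first_order}
A locally solvable left-invariant operator of order at most one on $G$ is globally solvable.
\end{lemma}

\begin{proof}
Write $L=X+iY+c$ with $X,Y\in\mathfrak g$ and $c\in\mathbb C$. By H\"ormander's necessary condition \cite[Theorem 6.1.1]{H63}, each covector which annihilates $X$ and $Y$ annihilates $[X,Y]$. So $X$ and $Y$ span a subalgebra. It is nilpotent of dimension at most two, hence abelian. In the coordinates (\ref{Malcev}) the non-zero operator $L$ has constant coefficients, and the theorem of Malgrange and Ehrenpreis applies.
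\end{proof}

\begin{theorem}\label{thm:two_step}
Let $G$ have step at most two, and let $L$ be a formally self-adjoint left-invariant operator of order at most two. Assume that $L$ is locally solvable, or that its principal symbol is a non-degenerate quadratic form. Then $L$ is globally solvable. In particular, the Laplace--Beltrami operator of every left-invariant pseudo-Riemannian metric on $G$ is globally solvable.
\end{theorem}

\begin{proof}
Extend the basis $T_1,\dots,T_\nu$ of the center by $X_1,\dots,X_n$ to a basis of $\mathfrak g$, and let $(x,t)$ be the exponential coordinates. By formal self-adjointness,
\[
L=\sum_{j,k}a_{jk}X_jX_k+i\sum_jb_j(D)X_j+c(D),
\]
where the matrix $a=(a_{jk})$ is real and symmetric, the $b_j$ are real polynomials of degree at most one, and $c$ is a real polynomial of degree at most two. Since $L^t\varphi=\overline{L\bar\varphi}$, an estimate of the form (\ref{sufficient}) with $L$ in place of $L^t$ is as good as (\ref{sufficient}) itself. Let $\Omega$ be a bounded open neighborhood of $e$ and let $\varphi\in C_0^\infty(\Omega)$.

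\smallskip
\emph{Case 1: There is a real vector $\xi\in\ker a$ such that $d:=\sum_j\xi_jb_j\ne0$.} The function $h=\xi\cdot x$ satisfies $X_jh=\xi_j$, and therefore $[L,h]=i\,d(D)$. The symmetric operator $d(D)$ commutes with $L$ and $h$. Hence
\[
i\,\|d(D)\varphi\|^2=\big(h\,d(D)\varphi,L\varphi\big)-\big(L\varphi,h\,d(D)\varphi\big),
\]
which gives $\|d(D)\varphi\|\le2\sup_\Omega|h|\,\|L\varphi\|$. Lemma \ref{lem:sufficient} and Proposition \ref{prop:global} show that $L$ is globally solvable.

\smallskip
\emph{Case 2: There is no such $\xi$.} Then $b=(b_1,\dots,b_n)$ takes its values in the range of $a$, so $b=2a\tilde b$ with a real affine map $\tilde b$. Up to a change of $c$, the first two sums in $L$ combine to
\[
\sum_{j,k}a_{jk}\big(X_j+i\tilde b_j(D)\big)\big(X_k+i\tilde b_k(D)\big).
\]
Here $i\tilde b_j(D)$ is the sum of the constant $i\tilde b_j(0)$ and a real central vector field. We absorb the vector field into $X_j$, and we remove the constant by conjugating $L$ with the character $e^{i\tilde b(0)\cdot x}$. This affects neither solvability nor the principal symbol. So we may assume that
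\[
L=\sum_{j,k}a_{jk}X_jX_k+c_0+c_1(D)+c_2(D),
\]
with $c_l$ real and homogeneous of degree $l$. The generator $E=x\cdot\partial_x+2t\cdot\partial_t$ of the dilations satisfies $[X_j,E]=X_j$ and $[T_l,E]=2T_l$. Consequently
\[
[L,E]=2L+2d(D),\qquad\text{where }d:=c_2-c_0 .
\]
If $d\ne0$, then
\[
2\|d(D)\varphi\|^2=\big(\varphi,E^*d(D)L\varphi\big)-\big((E+2)L\varphi,d(D)\varphi\big).
\]
Together with (\ref{const_coeff}) this yields $\|d(D)\varphi\|\le C\|L\varphi\|_3$, and we conclude as in Case 1.

If $d=0$, then $c_0=0$ and $c_2=0$. The quadratic part of the symbol is now degenerate, so $L$ is locally solvable by assumption. Moreover, $L$ is homogeneous under the dilations $(x,t)\mapsto(\rho x,\rho^2t)$. Thus (\ref{def_solv}) carries over from one neighborhood of $e$ to all its dilates. Hence $L$ is semi-globally solvable, and Proposition \ref{prop:global} finishes the proof.
\end{proof}

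\begin{corollary}\label{cor:classification}
For integers $m,s\ge1$ the following are equivalent:
\begin{itemize}
\item[\textup{(i)}] On every simply connected nilpotent Lie group of step at most $s$, each locally solvable, formally self-adjoint left-invariant operator of order at most $m$ is globally solvable.
\item[\textup{(ii)}] $m=1$, or $s=1$, or $(m,s)=(2,2)$.
\end{itemize}
\end{corollary}

\begin{proof}
The three cases in (ii) are covered by Lemma \ref{lem:first_order}, the theorem of Malgrange and Ehrenpreis, and Theorem \ref{thm:two_step}. If (ii) fails, then $m\ge2$ and $s\ge3$, or $m\ge3$ and $s\ge2$. Counterexamples are given by Theorem \ref{thm:Laplace} and Proposition \ref{prop:H3}, respectively.
\end{proof}

\begin{remark}
We have not decided whether a metric as in Theorem \ref{thm:Laplace} can be Lorentzian, nor whether local solvability implies global solvability for all non-self-adjoint operators of order two on 2-step groups.
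\end{remark}

\section{Appendix}

Here we prove Proposition \ref{prop:global}. The main point is that $G$ is convex with respect to supports, cf.\ \cite{Ba}.

\begin{lemma}\label{lem:convex}
Let $M\ne0$ be left-invariant and let $K\subset G$ be compact. Then there is a compact set $K'$ such that $\supp u\subset K'$ for all $u\in\mathcal E'(G)$ with $\supp Mu\subset K$.
\end{lemma}

\begin{proof}
We may assume that $M$ has positive order and that $u\neq0$. Choose a basis $E_1,\dots,E_n$ of $\mathfrak g$ with $[\mathfrak g,E_j]\subset\operatorname{span}\{E_{j+1},\dots,E_n\}$, and let $x_1,\dots,x_n$ be the exponential coordinates. Then $E_jx_k$ equals $0$ for $j>k$, equals $1$ for $j=k$, and is a polynomial in $x_1,\dots,x_{k-1}$ for $j<k$.

Let $\sigma\ne0$ be the homogeneous polynomial for which $\sigma(E_1,\dots,E_n)$ is the principal part of $M$. Holmgren's theorem \cite[Theorem 8.6.5]{H83} states that an exterior normal to the support of a solution of an analytic homogeneous equation is characteristic. For a real smooth function $F$ it follows that
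\begin{equation}\label{Holmgren}
\sigma(E_1F,\dots,E_nF)\ne0\ \text{ on }\supp u\quad\Longrightarrow\quad\max_{\supp u}F\le\max_KF .
\end{equation}

We bound the coordinates one after the other. Suppose that $|x_j|\le C$ on $\supp u$ for all $j<k$, with $C$ independent of $u$. Fix rationally independent numbers $0<m_1<\dots<m_n$ and put
\[
F_\eps=\sum_{j<k}\tau^{m_k-m_j}x_j\pm x_k+\sum_{j>k}\eps^{m_j}x_j,\qquad\tau>1,\quad\eps\ge0 .
\]
As $\eps\to0$ we have, uniformly on $\supp u$, that $E_jF_\eps=\eps^{m_j}(1+o(1))$ for $j>k$ and $E_jF_\eps\to E_jF_0$ for $j\le k$. Expand $\sigma(\xi)$ in monomials of $\xi_{k+1},\dots,\xi_n$, and give $\xi_j$ the weight $m_j$. Exactly one of the monomials that occur has least weight, say $\mu$. Its coefficient is a homogeneous polynomial $\sigma_0(\xi_1,\dots,\xi_k)\ne0$, and
\[
\eps^{-\mu}\sigma(E_1F_\eps,\dots,E_nF_\eps)\longrightarrow\sigma_0(E_1F_0,\dots,E_{k-1}F_0,\pm1)
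\]
uniformly on $\supp u$.

As $\tau\to\infty$ we have $E_jF_0=\tau^{m_k-m_j}(1+o(1))$ for $j<k$, with errors controlled by $C$ alone. These exponents are rationally independent, so a single monomial of the non-zero polynomial $\sigma_0(\,\cdot\,,\pm1)$ dominates. Hence we can fix $\tau$, independently of $u$, such that the above limit has no zero on $\supp u$. We apply (\ref{Holmgren}) to $F_\eps$ and let $\eps\to0$. This gives $F_0\le\max_KF_0$ on $\supp u$ for both signs, which bounds $|x_k|$ independently of $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
By the surjectivity criterion for Fr\'echet spaces \cite[Chapter 37]{Tr}, it suffices to show that $L^t$ is injective on $\mathcal E'(G)$ and that its range meets the polar of each neighborhood of $0$ in $C^\infty(G)$ in a weakly closed set.

Given $f\in C^\infty(G)$ and a compact set $K'$, semi-global solvability and two cut-offs provide $g\in C^\infty(G)$ with $Lg=f$ near $K'$. Then
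\begin{equation}\label{duality}
u(f)=(L^tu)(g)\qquad\text{for all }u\in\mathcal E'(G)\text{ with }\supp u\subset K'.
\end{equation}
This proves injectivity. A polar is weakly metrizable, and its elements are supported in a common compact set $K$. Let $L^tu_j$ be a sequence in it which converges weakly to $v$. By Lemma \ref{lem:convex} all $u_j$ are supported in one compact set $K'$, and by (\ref{duality}) the sequence $u_j(f)$ converges for each $f$. The Banach--Steinhaus theorem gives a weak limit $u\in\mathcal E'(G)$, and $L^tu=v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Battesti, \emph{R\'esolubilit\'e globale d'op\'erateurs diff\'erentiels invariants sur certains groupes de Lie}, J. Funct. Anal. 77 (1988), 261--308.

\bibitem{BFM} W.~Bauer, A.~Froehly, I.~Markina, \emph{The fundamental solution of a class of ultra-hyperbolic operators on pseudo $H$-type groups}, Adv. Math. 369 (2020), 107186.

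\bibitem{CeR} A.~Cerezo, F.~Rouvi\`ere, \emph{R\'esolubilit\'e locale d'un op\'erateur diff\'erentiel invariant du premier ordre}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 21--30.

\bibitem{Ch} W.~Chang, \emph{Global solvability of the Laplacians on pseudo-Riemannian symmetric spaces}, J. Funct. Anal. 34 (1979), 481--492.

\bibitem{CR} L.~Corwin, L.~P.~Rothschild, \emph{Necessary conditions for local solvability of homogeneous left invariant differential operators on nilpotent Lie groups}, Acta Math. 147 (1981), 265--288.

\bibitem{DH} J.~J.~Duistermaat, L.~H\"ormander, \emph{Fourier integral operators II}, Acta Math. 128 (1972), 183--269.

\bibitem{Hoo} W.~G.~Hoover, \emph{Canonical dynamics: equilibrium phase-space distributions}, Phys. Rev. A 31 (1985), 1695--1697.

\bibitem{H55} L.~H\"ormander, \emph{On the theory of general partial differential operators}, Acta Math. 94 (1955), 161--248.

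\bibitem{H63} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{H83} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{MS} A.~A.~Magazev, I.~V.~Shirokov, \emph{Pseudo-Riemannian Lie algebras with coisotropic ideals and integrating the Laplace--Beltrami equation on Lie groups}, arXiv:2603.09535.

\bibitem{M91} D.~M\"uller, \emph{A new criterion for local non-solvability of homogeneous left invariant differential operators on nilpotent Lie groups}, J. Reine Angew. Math. 416 (1991), 207--219.

\bibitem{M94} D.~M\"uller, \emph{A homogeneous, globally solvable differential operator on a nilpotent Lie group which has no tempered fundamental solution}, Proc. Amer. Math. Soc. 121 (1994), 307--310.

\bibitem{MR1} D.~M\"uller, F.~Ricci, \emph{Solvability for a class of doubly characteristic differential operators on 2-step nilpotent groups}, Ann. of Math. 143 (1996), 1--49.

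\bibitem{MR2} D.~M\"uller, F.~Ricci, \emph{Solvability for a class of non-homogeneous differential operators on two-step nilpotent groups}, Math. Ann. 304 (1996), 517--547.

\bibitem{MZ} D.~M\"uller, Z.~Zhang, \emph{A class of solvable non-homogeneous differential operators on the Heisenberg group}, Studia Math. 148 (2001), 87--96.

\bibitem{Rais} M.~Ra\"{\i}s, \emph{Solutions \'el\'ementaires des op\'erateurs diff\'erentiels bi-invariants sur un groupe de Lie nilpotent}, C. R. Acad. Sci. Paris S\'er. A 273 (1971), 495--498.

\bibitem{Ral} J.~V.~Ralston, \emph{On the construction of quasimodes associated with stable periodic orbits}, Comm. Math. Phys. 51 (1976), 219--242.

\bibitem{RW} J.~Rauch, D.~Wigner, \emph{Global solvability of the Casimir operator}, Ann. of Math. 103 (1976), 229--236.

\bibitem{Se} M.~B.~Sevryuk, \emph{Reversible Systems}, Lecture Notes in Math. 1211, Springer, 1986.

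\bibitem{Tr} F.~Treves, \emph{Topological Vector Spaces, Distributions and Kernels}, Academic Press, 1967.

\bibitem{Wh} G.~Wheeler, \emph{A simply connected nilpotent Lie group with a closed geodesic}, arXiv:2607.04678.

\bibitem{Wi} D.~Wigner, \emph{Bi-invariant operators on nilpotent Lie groups}, Invent. Math. 41 (1977), 259--264.

\bibitem{Win} C.~J.~Winfield, \emph{Local solvability on $\mathbb H_1$: non-homogeneous operators}, arXiv:1104.5515.

\end{thebibliography}
\end{document}
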